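\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbb A}
\newcommand{\CC}{\mathbb C}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\PP}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\kk}{\mathbf k}
\newcommand{\ba}{\mathbf a}
\newcommand{\calA}{\mathcal A}
\newcommand{\Qbar}{\overline{\Q}}
\newcommand{\kbar}{\overline{k}}
\newcommand{\Xbar}{\overline{X}}
\newcommand{\Xa}{X_{\ba}}
\newcommand{\Ya}{Y_{\ba}}
\newcommand{\Xabar}{\overline{X}_{\ba}}
\newcommand{\Yabar}{\overline{Y}_{\ba}}
\newcommand{\et}{\textup{\'et}}
\newcommand{\defi}[1]{\textsf{#1}}
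\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\divv}{div}

\title[The Brauer-Manin obstruction for Enriques surfaces]
{A short proof of the insufficiency of the Brauer-Manin obstruction for Enriques surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Balestrieri, Berg, Manes, Park, and Viray proved that an Enriques surface can
fail the Hasse principle without having a Brauer-Manin obstruction. They did so
by showing that certain surfaces of V\'arilly-Alvarado and Viray carry no
transcendental Brauer class. We give a short proof of the latter statement, and
remove its congruence and genericity hypotheses.

The proof rests on a consequence of Poincar\'e duality: if the canonical class
of an Enriques surface is the difference of two Galois conjugate divisor
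classes, then all Brauer classes over the ground field are algebraic. For the
surfaces in question, one linear combination of the defining equations produces
two such divisors.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:Introduction}

Let $X$ be a smooth, projective, geometrically integral variety over a number
field $k$. It \defi{fails the Hasse principle} if it has an adelic point but no
rational point. The usual tools for explaining such a failure are the
\defi{Brauer-Manin set} $X(\A_k)^{\Br}$ of Manin~\cite{Manin} and the
\defi{\'etale-Brauer set} $X(\A_k)^{\et,\Br}$ of Skorobogatov~\cite{Sko}. They
satisfy
\[
  X(k)\subset X(\A_k)^{\et,\Br}\subset X(\A_k)^{\Br}\subset X(\A_k),
\]
so there is no rational point when either of them is empty.

Skorobogatov's paper contains a bielliptic surface for which only the smaller of
the two sets is empty. For Enriques surfaces, Harari and Skorobogatov~\cite{HS}
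showed that the two sets can differ, on an example that has rational points. The
corresponding result for the Hasse principle is due to Balestrieri, Berg, Manes,
Park, and Viray, and our purpose is to give it a simpler proof.

\begin{theorem}[{\cite[Thm.~1.1]{BBMPV}}]\label{thm:Main}
Some Enriques surface $X/\Q$ has $X(\Q)=\emptyset$ and
$X(\A_\Q)^{\Br}\neq\emptyset$. Thus the Brauer-Manin obstruction does not account
for every failure of the Hasse principle on Enriques surfaces.
\end{theorem}

As in~\cite{BBMPV}, the starting point is a family of surfaces constructed by
V\'arilly-Alvarado and Viray~\cite{VAV}. Their result concerns the subgroup
\[
  \Br_1X:=\ker\left(\Br X\to\Br X_{\kbar}\right)
\]
of \defi{algebraic} classes, and the set $X(\A_k)^{\Br_1}$ of adelic points
orthogonal to it. Classes outside $\Br_1X$ are called \defi{transcendental}.

Let $\ba=(a,b,c)\in\Z^3$ satisfy
\begin{equation}\label{eq:Nonsingular}
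  abc(5a+5b+c)(20a+5b+2c)(4a^2+b^2)(c^2-100ab)(c^2+5bc+10ac+25ab)\neq0.
\end{equation}
By~\cite{VAV}, the equations
\begin{align}
  v_0v_1+5v_2^2&=w_0^2,\label{eq:Q1}\\
  (v_0+v_1)(v_0+2v_1)&=w_0^2-5w_1^2,\label{eq:Q2}\\
  av_0^2+bv_1^2+cv_2^2&=w_2^2\label{eq:Q3}
\end{align}
then define a smooth K3 surface $\Ya\subset\PP^5_\Q$, on which the involution
\[
  \sigma\colon(v_0:v_1:v_2:w_0:w_1:w_2)\mapsto(-v_0:-v_1:-v_2:w_0:w_1:w_2)
\]
acts freely. We write $f\colon\Ya\to\Xa:=\Ya/\sigma$ for the quotient map. It is
an \'etale double cover of an Enriques surface.

\begin{theorem*}[{\cite[Thm.~1.2, Lemma~6.1, and proof of Thm.~1.1]{VAV}}]
Consider the following conditions on $\ba=(a,b,c)\in\Z_{>0}^3$:
\begin{enumerate}
\item $5$ is a nonsquare modulo each prime dividing $5a+5b+c$;
\item $10$ is a nonsquare modulo each prime dividing $20a+5b+2c$;
\item $av_0^2+bv_1^2+cv_2^2+w_2^2$ has no nontrivial zero over $\Q_3$;
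\item $-bc$ is a nonsquare modulo $5$;
\item $\ba\equiv(5,6,6)\pmod 7$;
\item $\ba\equiv(1,1,2)\pmod{11}$;
\item $\Ya(\A_\Q)\neq\emptyset$;
\item $\ba$ is Galois general in the sense of~\cite{VAV} (an explicit number
field attached to $\ba$ there is as large as possible).
\end{enumerate}
If all of them hold, then $\Xa(\A_\Q)^{\et,\Br}=\emptyset$ and
$\Xa(\A_\Q)^{\Br_1}\neq\emptyset$. All of them hold for $\ba=(12,111,13)$.
\end{theorem*}

This theorem leaves open the possibility of an obstruction from a transcendental
class. Excluding that possibility is the problem solved in~\cite{BBMPV}, and it
is the problem we solve again here.

\begin{theorem}\label{thm:MainPrecise}
We have $\Br\Xa=\Br_1\Xa$ for every $\ba\in\Z_{>0}^3$
satisfying~\eqref{eq:Nonsingular}, and in particular for every
$\ba\in\Z_{>0}^3$ satisfying condition $(5)$. Consequently, under conditions
$(1)$--$(8)$,
\[
  \Xa(\A_\Q)^{\et,\Br}=\emptyset\quad\text{and}\quad\Xa(\A_\Q)^{\Br}\neq\emptyset.
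\]
\end{theorem}

This contains~\cite[Thm.~1.2]{BBMPV}, where the first statement is proved under
conditions (5), (6), and (8).

\subsection*{Strategy and outline}
The geometric Brauer group of an Enriques surface has order $2$, so we must show
that one class does not descend to $\Q$. The proof in~\cite{BBMPV} extends the
methods of Creutz and Viray~\cite{CV} and of Ingalls, Obus, Ozman, and
Viray~\cite{IOOV} to non-closed fields. It represents the class by a central
simple algebra, and then uses the Galois action on the rank $15$ geometric
Picard group of $\Ya$ and on the $2$-torsion of the Jacobian of a branch curve.
Explicit algebras are also the basis of Jaklitsch's recent
computation~\cite{Jak} for certain Enriques quotients of Kummer surfaces. Over
the real numbers, the Brauer groups of Enriques surfaces were determined
topologically by Mangolte and van Hamel~\cite{MvH}.

We do not need a representative of the class, because cup product with the
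canonical class $K_X$ detects it. A Brauer class over the ground field gives a
Galois invariant element of $\HH^2_{\et}(X_{\kbar},\mu_n)$, and an invariant
element pairs equally with a divisor and with its conjugates. So if $K_X$ is a
difference of conjugate divisors, the Brauer class is algebraic. We prove this
criterion in~\S\ref{sec:Duality}. In~\S\ref{sec:Geometry} we find two complex
conjugate divisors on $\Xa$ to which it applies, and we conclude
in~\S\ref{sec:Proof}.

The ingredients of the criterion are known. The duality between the Brauer group
of a surface with $p_g=0$ and the torsion of its N\'eron-Severi group goes back
to Grothendieck~\cite[\S8]{Gro}, and for $n=2$ over $\CC$ our
Lemma~\ref{lem:Detect} appears in Beauville's paper~\cite[(3.2)]{Beau}. Lifting
a Brauer class to an invariant class with $\mu_n$ coefficients is a standard
device; see for instance~\cite[Lemma~4.1]{GS}. The two divisors are among the
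curves listed in~\cite{VAV}. What we add is the observation that these
ingredients suffice. We use no result of~\cite{BBMPV}, and the theorem quoted
from~\cite{VAV} plays no part in the proof that $\Br\Xa=\Br_1\Xa$.

\subsection*{General notation}
From now on $k$ is a field of characteristic $0$, with algebraic closure $\kbar$
and Galois group $G_k:=\Gal(\kbar/k)$. We take $\Qbar\subset\CC$. For a variety
$X/k$ we put $\Xbar:=X_{\kbar}$ and $\Br X:=\HH^2(X,\Gm)$; all cohomology is
\'etale. The function field of $X$ is $\kk(X)$, the class of a divisor $D$ is
$[D]$, and $K_X\in\Pic\Xbar$ is the canonical class.

\section{Brauer classes on Enriques surfaces via duality}\label{sec:Duality}

In this section we establish the following criterion.

\begin{theorem}\label{thm:Criterion}
Let $X$ be an Enriques surface over $k$. If $K_X=gL-L$ for some $g\in G_k$ and
$L\in\Pic\Xbar$, then $\Br X=\Br_1X$.
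\end{theorem}

\subsection{Cup product with the canonical class}
We use three standard facts, in which $n$ is any positive even integer.
\begin{enumerate}
\item[(a)] We have $\Pic\Xbar\cong\Z^{10}\oplus\Z/2\Z$, with torsion subgroup
generated by $K_X$, and $\Br\Xbar\cong\Z/2\Z$. See~\cite[Ch.~1]{CDL}; for the
Brauer group see also~\cite[p.~3223]{HS}.

\item[(b)] The Kummer sequence gives a surjection
$\HH^2(X,\mu_n)\to(\Br X)[n]$, compatible with extension of the ground field.
Over $\kbar$, where $n$ kills the Brauer group, it gives an exact sequence of
$G_k$-modules
\[
  \Pic\Xbar\xrightarrow{\;n\;}\Pic\Xbar\xrightarrow{\;\cl\;}
  \HH^2(\Xbar,\mu_n)\xrightarrow{\;\rho\;}\Br\Xbar\longrightarrow0.
\]

\item[(c)] (Poincar\'e duality.) Cup product is a perfect pairing
\[
  \langle\ ,\ \rangle\colon\HH^2(\Xbar,\mu_n)\times\HH^2(\Xbar,\mu_n)
  \longrightarrow\HH^4(\Xbar,\mu_n^{\otimes2})\cong\Z/n\Z.
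\]
It satisfies $\langle gx,gy\rangle=\langle x,y\rangle$ for all $g\in G_k$, and
$\langle\cl(M),\cl(N)\rangle$ is the intersection number $M\cdot N$ modulo $n$.
See~\cite[Ch.~VI, \S\S9 and 11]{Milne}.
\end{enumerate}

\begin{lemma}\label{lem:Detect}
For $x\in\HH^2(\Xbar,\mu_n)$, we have $\rho(x)=0$ if and only if
$\langle x,\cl(K_X)\rangle=0$.
\end{lemma}

\begin{proof}
Put $\lambda(x):=\langle x,\cl(K_X)\rangle$. The torsion class $K_X$ has
intersection number $0$ with every divisor, so $\lambda$ vanishes on the image
of $\cl$. Hence $\lambda=\lambda'\circ\rho$ for a homomorphism
$\lambda'\colon\Br\Xbar\to\Z/n\Z$.

As $n$ is even, $n\Pic\Xbar$ is torsion free by (a), so it does not contain
$K_X$. Thus $\cl(K_X)\neq0$, and $\lambda\neq0$ because the pairing is perfect.
So $\lambda'$ is a nonzero homomorphism on a group of order $2$, and is
therefore injective.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:Criterion}}
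Let $\calA\in\Br X$. Since $X$ is smooth, $\Br X$ is a torsion
group~\cite[Ch.~III, Example~2.22]{Milne}, so we may choose a positive even $n$
with $n\calA=0$. Lift $\calA$ to $\HH^2(X,\mu_n)$, and let $x$ be the image of
this lift in $\HH^2(\Xbar,\mu_n)$. Then $\rho(x)=\calA_{\kbar}$, and $gx=x$
because $x$ comes from $X$. By (c),
\[
  \langle x,\cl(K_X)\rangle
  =\langle x,g\cl(L)\rangle-\langle x,\cl(L)\rangle
  =\langle gx,g\cl(L)\rangle-\langle x,\cl(L)\rangle=0.
\]
Lemma~\ref{lem:Detect} gives $\calA_{\kbar}=0$, that is, $\calA\in\Br_1X$.\qed

\section{Geometry of the double cover \texorpdfstring{$\Ya\to\Xa$}{Ya -> Xa}}
\label{sec:Geometry}

\begin{prop}\label{prop:Conjugate}
Let $\ba\in\Z_{>0}^3$ satisfy~\eqref{eq:Nonsingular}, and let $g\in G_\Q$ be
complex conjugation. Then there is a divisor $D$ on $\Xabar$ with
$[gD-D]=K_{\Xa}$.
\end{prop}

\begin{proof}
Let $r:=\sqrt{ab}$; all square roots here are positive real numbers. Adding $2r$
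times~\eqref{eq:Q1} to~\eqref{eq:Q3}, we find that on $\Yabar$
\[
  \bigl(\sqrt a\,v_0+\sqrt b\,v_1\bigr)^2+(c+10r)v_2^2=w_2^2+2rw_0^2.
\]
This says that $\ell\cdot g(\ell)=m\cdot g(m)$, where
\[
  \ell:=\sqrt a\,v_0+\sqrt b\,v_1+i\sqrt{c+10r}\,v_2,
  \qquad m:=w_2+i\sqrt{2r}\,w_0.
\]
The surface $\Yabar$ is an integral complete intersection of quadrics, so it lies
in no hyperplane. Hence $h:=\ell/m$ is an element of $\kk(\Yabar)^\times$, and
\begin{equation}\label{eq:h}
  \sigma^*h=-h,\qquad g(h)=h^{-1}.
\end{equation}

By the first relation, $\divv(h)$ is $\sigma$-invariant. As $f$ is \'etale,
$\divv(h)=f^*E$ for a unique divisor $E$ on $\Xabar$. The function $h^2$ is
$\sigma$-invariant, so it lies in $\kk(\Xabar)$, where its divisor is $2E$. On
the other hand, $E$ is not principal: otherwise $h$ would be a constant multiple
of a function pulled back from $\Xabar$, contradicting $\sigma^*h=-h$. Thus
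$[E]$ has order exactly $2$, and $[E]=K_{\Xa}$ by fact (a).

Since $f$ is defined over $\Q$, the second relation in~\eqref{eq:h} gives
$gE=-E$. Write $E=D'-D$, with $D$ and $D'$ effective and without common
components. Then $gD'-gD=D-D'$, and comparing negative parts gives $gD=D'$.
Hence $[gD-D]=[E]=K_{\Xa}$.
\end{proof}

\begin{remark}
Explicitly, $gD$ and $D$ are the images of the curves $\{\ell=g(m)=0\}$ and
$\{g(\ell)=m=0\}$. They are the two half-fibers of one of the genus $1$
fibrations of~\cite[\S4]{VAV}, and are labeled $C_5$ and $\widetilde C_5$ in the
tables reproduced in~\cite[Appendix~A]{BBMPV}.
\end{remark}

\section{Proof of Theorems~\ref{thm:Main} and~\ref{thm:MainPrecise}}
\label{sec:Proof}

Let $\ba\in\Z_{>0}^3$ satisfy~\eqref{eq:Nonsingular}. By
Proposition~\ref{prop:Conjugate}, we may apply Theorem~\ref{thm:Criterion} with
$L=[D]$, and we obtain $\Br\Xa=\Br_1\Xa$.

For $\ba\in\Z_{>0}^3$, condition (5) implies~\eqref{eq:Nonsingular}: it gives
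$c^2-100ab\equiv4\pmod7$, and the remaining factors are positive. So under
conditions (1)--(8) we have $\Xa(\A_\Q)^{\Br}=\Xa(\A_\Q)^{\Br_1}$. By the theorem
of V\'arilly-Alvarado and Viray stated in~\S\ref{sec:Introduction}, this set is
nonempty, while $\Xa(\A_\Q)^{\et,\Br}$ and its subset $\Xa(\Q)$ are empty. This
proves Theorem~\ref{thm:MainPrecise}, and taking $\ba=(12,111,13)$ proves
Theorem~\ref{thm:Main}.\qed

\begin{remark}
The equality $\Br\Xa=\Br_1\Xa$ holds for all $\ba\in\Z^3$
satisfying~\eqref{eq:Nonsingular}, whatever the signs of $a$, $b$, and $c$. To
see this, put $t:=\sqrt2-1$ and $s:=\sqrt{2t}$. Subtracting $t^2$
times~\eqref{eq:Q1} from~\eqref{eq:Q2} gives
\[
  \bigl(v_0+\sqrt2\,v_1\bigr)^2-5t^2v_2^2=s^2w_0^2-5w_1^2.
\]
The field $\Q(s)$ contains $\sqrt2$. It is unramified at $5$, since $s$ is a root
of $T^4+4T^2-4$, whose discriminant is $-2^{16}$. Hence some $g\in G_\Q$ fixes
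$s$ and sends $\sqrt5$ to $-\sqrt5$. For this $g$, the function
\[
  h:=\frac{v_0+\sqrt2\,v_1+\sqrt5\,t\,v_2}{s\,w_0+\sqrt5\,w_1}
\]
satisfies~\eqref{eq:h}. The rest of the proof of
Proposition~\ref{prop:Conjugate} uses only~\eqref{eq:h}, so
Theorem~\ref{thm:Criterion} applies as before.
\end{remark}

\end{document}
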